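# Simultaneous Planarity Parameterized by Treedepth: Ackermannian Upper and Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the sunflower case of Simultaneous Embedding with Fixed Edges (SEFE), we are given $k$ graphs with a common pairwise intersection $G$ and seek planar drawings of them that agree on $G$. The problem is known to be FPT in $k$ plus the vertex cover number, and more generally the vertex integrity, of the union graph. It is NP-hard for $k=3$ and constant pathwidth.

We determine its complexity for treedepth, which lies between these parameters. If the union graph has $n$ vertices and treedepth $d$, then SEFE can be solved in time $A_{O(d)}(k)\cdot n$, where $A_\ell$ is the $\ell$-th level of the Ackermann hierarchy. The level is optimal up to a constant factor: SEFE is NP-complete for $k=3$ and treedepth $O(\alpha(n))$, where $\alpha$ is the inverse Ackermann function. Thus SEFE is FPT in $k+d$, but no primitive recursive parameter dependence is possible unless P = NP. We also prove NP-completeness for $k=3$ when $G$ is a tree and the union graph has maximum degree 4. This completes the classification by number of graphs and maximum degree.

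## 1 Introduction

Consider graphs $G_1,\dots,G_k$ on a common set $V$ of $n$ vertices, any two of which intersect in the same *shared graph* $G$. A *simultaneous drawing* consists of a planar drawing of each $G_i$ such that all of them restrict to one drawing of $G$. Deciding whether one exists is the *sunflower case* of Simultaneous Embedding with Fixed Edges. We consider only this case and call it SEFE. It arises when several versions of a network have to be drawn so that a reader can compare them.

SEFE is NP-complete for $k\ge3$ [19], even if $G$ is a star [1]. It is polynomial-time solvable if $G$ has maximum degree 3 [2, 19] and, by a very recent result, if $k=2$ [13].

Fink, Pfretzschner, and Rutter [12] began the study of its parameterized complexity. They proved that SEFE is FPT in $k$ plus the vertex cover number of the *union graph* $G^\cup=G_1\cup\dots\cup G_k$. Depian et al. showed that $k$ cannot be dropped from this parameter [5]. They later replaced the vertex cover number by the vertex integrity, and proved NP-hardness for $k=3$ and pathwidth 5 [6]. Fink et al. [12] also proved NP-completeness when $G$ is a tree and $G^\cup$ has maximum degree 4. That reduction uses an unbounded number of input graphs, and they asked whether bounded degree helps when $k$ is small.

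Treedepth lies between vertex integrity and pathwidth, and two general results apply to it. Ding's well-quasi-ordering theorem [9] implies that there are finitely many minimal no-instances for each $k$ and each treedepth, but it does not bound their size. Depian, Ganian, Greilhuber, Gründel, and Wietheger [8] give a uniform algorithm for Strict NP on graphs of bounded treedepth and apply it to stack and queue layouts. In view of Lemma 1 below, fixed-parameter tractability of SEFE can presumably also be derived from their result. We do not use either result. Our concern is the actual growth of the parameter dependence, which we bound from both sides.

| Setting | Earlier work | This paper |
|---|---|---|
| Algorithms | FPT in $k$ + vertex cover number [12] or $k$ + vertex integrity [6] | time $A_{O(d)}(k)\cdot n$ for treedepth $d$ (Theorem 5) |
| Hardness for $k=3$ | pathwidth 5 [6] | treedepth $O(\alpha(n))$ (Theorem 9) |
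| $G$ a tree, $G^\cup$ of maximum degree 4 | NP-complete for unbounded $k$ [12] | NP-complete for $k=3$ (Theorem 11) |

*Table 1: Overview. Vertex cover number, vertex integrity, treedepth, and pathwidth refer to $G^\cup$.*

In Section 3.1, we prove that every no-instance of treedepth $d$ contains a no-instance with $A_{O(d)}(k)$ vertices, and we derive the algorithm. We start from the Ramsey pruning technique of [7], which was adapted to SEFE in [6]. The new ingredient is an algebraic description of how a repeated subgraph interacts with the rest of the instance. The size of this description can be bounded in terms of $k$ and $d$ alone, which allows an induction on the treedepth.

In Section 3.2, we show that instances of treedepth $O(j)$ can count up to the $j$-th Ackermann number. This gives matching lower bounds for the size of minimal no-instances and, unless P = NP, for the running time. For comparison, Frick and Grohe [14] ruled out an elementary parameter dependence for MSO model checking on words under the same assumption. In Section 4, we answer the question of [12] on bounded degree.

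## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$ and identify sets with vectors over $\mathbb F_2$. A function is *elementary* if it is bounded by a tower of exponentials of fixed height.

**Treedepth.** The treedepth $\operatorname{td}(H)$ is 0 for the empty graph, the maximum over the components if $H$ is disconnected, and $1+\min_v\operatorname{td}(H-v)$ otherwise. For connected $H$, this recursion defines an *elimination tree* on $V(H)$ with $\operatorname{td}(H)$ levels. Every edge of $H$ joins a vertex to one of its ancestors, and the subtree at any vertex induces a connected subgraph. Paths in $H$ have fewer than $2^{\operatorname{td}(H)}$ vertices.

**The Ackermann hierarchy.** Let $A_0(x)=x+1$, and for $\ell\ge1$ let
$$A_\ell(0)=2,\qquad A_\ell(x+1)=A_{\ell-1}(A_\ell(x)).$$
Thus $A_1(x)=x+2$, $A_2(x)=2x+2$, and $A_3(x)=2^{x+2}-2$. These functions are strictly increasing in $x$ and nondecreasing in $\ell$. For $x\ge1$ we have
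$$A_\ell(x+1)\le A_{\ell+1}(x)\qquad\text{and}\qquad A_\ell^{(x+1)}(x)\le A_{\ell+2}(x),\tag{1}$$
where the superscript denotes iteration. The first inequality follows from $A_{\ell+1}(x-1)\ge x+1$. For the second, use $A_\ell^{(x+1)}(x)\le A_{\ell+1}(2x)$ and $2x\le A_{\ell+2}(x-1)$.

Every primitive recursive function is bounded by some $A_\ell$ for $x\ge1$, and $\operatorname{Ack}(j):=A_j(2)$ eventually exceeds every such function. We set $\alpha(n)=\min\{j\ge1:\operatorname{Ack}(j)>n\}$.

**SEFE.** An instance is given by $G^\cup$, with each edge labeled as shared or as *$i$-exclusive* for one $i\in[k]$. A *subinstance* is induced by a subset of $V$. An instance has a simultaneous drawing if and only if the input graphs have planar embeddings that induce the same embedding of $G$ [16]. If $G$ is a forest, this only requires agreement on the cyclic orders of the shared edges around each vertex.

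We use the *layers* $E_0=E(G)$, $E_i=E(G_i)$ for $i\in[k]$, and $E_\cup=E(G^\cup)$. A pair $(a,b)$ of layer indices is *critical* if $a=b\in[k]$ or $0\in\{a,b\}$. An *ordering* assigns to each vertex $v$ a linear order $<_v$ of its incident edges. It defines a bilinear form on edge sets by
$$\langle z,z'\rangle=|z\cap z'|+\sum_v\bigl|\{(e,e')\in z\times z' : e<_v e'\}\bigr|\pmod 2 .$$
An edge set is *even* if it has even degree at every vertex. The following criterion is in the spirit of the homological proof of the weak Hanani–Tutte theorem [3] and of Schaefer's parity approach to SEFE [19].

**Lemma 1.** *An instance has a simultaneous drawing if and only if it has an ordering such that $\langle z,z'\rangle=0$ for all critical pairs $(a,b)$ and all even sets $z\subseteq E_a$, $z'\subseteq E_b$.*

*Proof.* Read each $<_v$ as a clockwise rotation, and thicken vertices to disks and edges to bands. Draw even sets $z,z'$ as closed curves on this surface. At both ends of a common edge, put the strand of $z$ first, so that the two strands cross once in the band. In the disk of $v$, the number of crossings has the parity of the number of pairs in which an end of $z$ precedes an end of $z'$. Common edges contribute to these counts twice in total. Hence $\langle z,z'\rangle$ is the intersection number of $z$ and $z'$ modulo 2.

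Given a simultaneous drawing in general position, take its rotations. For a critical pair, no edge of $z$ crosses an edge of $z'$. Closed curves in the plane cross an even number of times, so $\langle z,z'\rangle=0$.

For the converse we may assume that $G^\cup$ is connected. The rotations embed it cellularly in a closed oriented surface $\Sigma$, and every class in $H_1(\Sigma;\mathbb F_2)$ is represented by an even set. Let $N$ be a regular neighborhood of $G$, including its isolated vertices. Every boundary circle of $N$ is homologous to an even subset of $E_0$. It is therefore orthogonal to all homology classes, and so it separates $\Sigma$. Consequently, the components of $N$ and of its complement are glued together in a tree pattern. Moreover, all components of a regular neighborhood of $G_i$ have genus 0, since the intersection form vanishes on them. In particular, this holds for the components of $N$.

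Let $F$ be a component of the closure of $\Sigma\setminus N$. For $i\in[k]$, take a regular neighborhood in $F$ of $\partial F$ together with the arcs of $i$-exclusive edges in $F$. Each of its components has genus 0 and has a boundary circle that is not in $\partial F$. Cap all such circles with disks, and form the oriented connected sum of the components inside these disks. The result is a sphere with holes that has boundary $\partial F$ and contains the $i$-exclusive arcs disjointly.

The surfaces obtained for different $i$ are homeomorphic by maps that fix $\partial F$. We can therefore replace $F$ by a single sphere with holes in which, for each $i$, the $i$-exclusive arcs are disjoint. Doing so for every $F$ turns $\Sigma$ into a sphere that carries a simultaneous drawing. ∎

## 3 Treedepth of the Union Graph

### 3.1 Upper Bound

Throughout this subsection, $\operatorname{td}(G^\cup)\le d$. We show that every connected part of the instance with few neighbors has a small subset that is as hard to draw as the whole part.

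#### 3.1.1 Pieces and Interfaces

A *piece* is a pair $(D,Y)$ of disjoint vertex sets. Its edges are those of $G^\cup$ with one end in $D$ and the other in $D\cup Y$. An edge between $D$ and $Y$ is a *port*, and its end in $Y$ is its *base*. A *traversal* is a path or cycle that starts with one port, ends with another, and has all inner vertices in $D$. We call these two ports its *ends*.

Let $Z_a(D,Y)$ be the space of edge sets of the piece that lie in $E_a$ and have even degree at every vertex of $D$. It is spanned by the cycles inside $D$ and the traversals that lie in $E_a$. Each of its elements contains an even number of ports.

An *interface* on $Y$ consists of the following data.

- A finite set $S$ of *slots*, partitioned into positive slots $S^+$ and negative slots $S^-$.
- A base in $Y$ for each slot, and a linear order on the slots of each base.
- Matchings $M_0,\dots,M_k$ on $S$, where $M_0$ is empty unless $|S|=2$.

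Let $U_a\subseteq\mathbb F_2^S$ be the span of the pairs in $M_a$, and let $U_\cup$ consist of all subsets of even size. For $\xi,\xi'\subseteq S$, define the bilinear forms
$$[\xi,\xi']^\pm=\bigl|\{(\sigma,\sigma')\in\xi\times\xi':\sigma<\sigma'\}\bigr|+|\xi\cap\xi'\cap S^\pm|\pmod2 .$$
If $(a,b)$ is critical, $\xi\in U_a$, and $\xi'\in U_b$, then $|\xi\cap\xi'|$ is even. The two forms then agree, and we write $[\xi,\xi']$.

Consider an ordering of the edges of a piece. A *slot assignment* is a map $\pi$ from ports to slots that preserves bases and is nondecreasing at each base. We extend it linearly to edge sets, ignoring edges that are not ports. The piece *fits* the interface if there are an ordering and a slot assignment such that

- **(F1)** $\pi(z)\in U_a$ for all $a$ and all $z\in Z_a(D,Y)$, and
- **(F2)** $\langle z,z'\rangle=[\pi(z),\pi(z')]$ for all critical $(a,b)$ and all $z\in Z_a(D,Y)$, $z'\in Z_b(D,Y)$.

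If $(D,Y)$ fits an interface, so does $(D',Y)$ for every $D'\subseteq D$. By Lemma 1, $(D,\emptyset)$ fits the empty interface if and only if $D$ induces a yes-instance.

The two forms describe subgraphs placed side by side. Suppose that $z$ and $z'$ have no common vertex outside $Y$. Suppose also that the ports of $z$ precede those of $z'$ in every positive slot and follow them in every negative slot. Counting pairs of ports slot by slot gives
$$\langle z,z'\rangle=[\pi(z),\pi(z')]^+\qquad\text{and}\qquad\langle z',z\rangle=[\pi(z'),\pi(z)]^- .\tag{2}$$

#### 3.1.2 Using Few Slots

The interfaces that arise later may be very large. The next lemma shows that a piece needs only a small part of any interface.

**Lemma 2.** *There is an elementary function $\beta(k,d)$ such that, if a piece $(D,Y)$ with $|Y|\le d$ fits an interface, then it has a fit that uses at most $\beta(k,d)$ slots.*

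*Proof.* We may assume that there are more than two slots, so $U_0=0$. Fix a fit. Two ports are *linked* if they are the ends of a traversal in some $G_i$. The connected components of this relation are called *classes*.

*Each class uses few slots.* Take a shortest chain of links between two ports, and a traversal for each link. Two of these traversals that belong to the same $G_i$ have no common vertex in $D$, as otherwise the chain could be shortened. Hence every vertex of $D$ lies on at most $k$ of them. Their interiors form a connected graph of maximum degree at most $2k$ without a path on $2^d$ vertices. This graph has at most $(2k)^{2^d}$ vertices, so the chain has at most $\rho=k(2k)^{2^d}$ links. By (F1), linked ports lie in the same slot or in two slots matched by some $M_i$. A class therefore uses at most $(k+1)^\rho$ slots.

*Clusters.* Let $z$ be a shared traversal with ends in a class $K$. By (F1), its ends $e<e'$ lie in the same slot. Suppose that a port $g$ of another class $K'$ lies between them. We then say that $K$ *encloses* $K'$.

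Let $z'$ be a traversal in some $G_i$ with ends $g$ and $g'$. It does not meet $z$ in $D$, since $g$ is not linked to $e$. Thus $\langle z,z'\rangle$ is the parity of the number of ends of $z'$ between $e$ and $e'$. This parity is 0 by (F2), so $g'$ also lies between $e$ and $e'$. By induction, all of $K'$ does.

It follows that enclosure is a strict partial order. If two classes enclose the same class, then the two intervals overlap, and so one of the two classes encloses the other. The ports are therefore partitioned into *clusters*, each consisting of a maximal class and the classes it encloses. A cluster uses the same slots as its maximal class. All ports between the ends of a shared traversal belong to the cluster of these ends.

*Moving the clusters.* Call two sets of slots isomorphic if some bijection between them preserves bases, order, signs, and the induced matchings. The number of isomorphism types of sets of at most $(k+1)^\rho$ slots is elementary in $k$ and $d$. Choose one representative for each type that occurs as the slot set of a cluster, and move each cluster to its representative along an isomorphism. The number of slots in use is now elementary.

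Number the clusters. At each base, sort the ports first by their new slot. Within a slot, sort them by cluster number, increasingly if the slot is positive and decreasingly otherwise. Keep the old order within each cluster and at all vertices of $D$.

Both ends of a traversal in $G_i$ belong to one cluster, so (F1) still holds. By bilinearity, it suffices to check (F2) when each of $z,z'$ is a cycle inside $D$ or a traversal.

- If one of them has no ports, neither side of (F2) changes.
- If one is a shared traversal, the right-hand side remains 0. The set of ports between its ends is unchanged, and hence so is the left-hand side.
- Otherwise both are traversals in the same $G_i$. If their ends belong to the same cluster, neither side changes. If not, they are disjoint in $D$, and (F2) follows from (2). ∎

#### 3.1.3 Reinserting Repeated Pieces

A *core* of a piece $(D,Y)$ is a set $D^\circ\subseteq D$ that induces a connected subgraph of $G^\cup$, such that $(D,Y)$ fits every interface that $(D^\circ,Y)$ fits. Isomorphisms of pieces must fix $Y$ pointwise and preserve the layers.

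**Lemma 3.** *There is a nondecreasing elementary function $R$ with the following property. Let $(D,Y)$ be a piece, let $X\subseteq D$, and let the components of $G^\cup[D\setminus X]$ be partitioned into $t$ families. Suppose that for each family $j$ there is a set $Y_j\subseteq X\cup Y$ such that*

- *$Y_j$ contains all neighbors in $X\cup Y$ of the members of the family, and*
- *for each member $C$, the piece $(C,Y_j)$ has a core $C^\circ$, and the pieces $(C^\circ,Y_j)$ of the family are pairwise isomorphic.*

*Let $x$ be an upper bound on $|X|$, $|Y|$, $t$, and the sizes of these cores, and suppose that each family has at least $R(x)$ members. Let $W$ consist of $X$ and the cores of $R(x)$ members of each family. If $(W,Y)$ fits an interface $I$ using at most $x$ slots, then $(D,Y)$ fits $I$.*

*Proof.* Fix such a fit, with slot assignment $\pi$. In each family, number the chosen cores and identify them with one model core.

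*Homogeneous copies.* For indices $\mu<\nu$, consider the subpiece formed by $X$ and the $\mu$-th and $\nu$-th cores of all families. Color the pair $\{\mu,\nu\}$ by the ordering and slot assignment of this subpiece. The number of colors is elementary in $x$. By Ramsey's theorem, a suitable elementary $R$ guarantees $4t$ indices all of whose pairs have the same color.

Split these indices into $t$ consecutive quadruples. In family $j$, keep only the cores of the $j$-th quadruple, and let $W'$ consist of $X$ and the kept cores. For an edge or edge set $e$ of a model core, write $e_1,\dots,e_4$ for its kept copies. We have the following properties.

- **(H1)** For edges $e,f$ of the same model core, the comparison of $e_\mu$ and $f_\nu$ at a common vertex depends only on $e$, $f$, and the sign of $\mu-\nu$. Also, $\pi(e_\mu)$ does not depend on $\mu$.
- **(H2)** The comparison of $e_\mu$ with an edge that does not belong to a core of this family does not depend on $\mu$.

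*An interface for each family.* Fix a family $j$ and consider the ports of its model core with respect to $Y_j$. By (H1), the copies of each port appear in increasing or decreasing order of their index. Call the port positive or negative accordingly. For ports $e,f$ with the same base, write $e\sim f$ if
$$e_1<f_2\text{ and }f_1<e_2,\qquad\text{or}\qquad e_1>f_2\text{ and }f_1>e_2 .$$
By (H1), $f_2$ then lies between $e_1$ and $e_3$, and the two ports have the same sign. The relation is an equivalence. For instance, positive ports $e\sim f\sim g$ satisfy $e_1<f_2<g_3$ and $g_1<f_2<e_3$, so $e\sim g$.

If $e\not\sim f$, then $e_\mu$ and $f_\nu$ compare the same way for all $\mu\ne\nu$. Since $e_2$ lies between $e_1$ and $e_3$, this extends to $\mu=\nu$. Together with (H2), this shows that the copies of the ports in one equivalence class form an interval in the order at their base. Within the interval they are sorted by copy index, in the direction given by the sign. If the base is in $Y$, then (H1) shows that the interval lies in a single slot of $I$.

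Take the equivalence classes as the slots of a new interface $I_j$, with their signs and order, and let $\pi_j$ map each port to its class. For $0\le a\le k$, let $M_a$ consist of the pairs of distinct slots that contain the two ends of a traversal in $E_a$. We verify below that this defines an interface. By construction, $\pi_j$ maps the space $Z_a$ of the model core onto $U_a$. Since the core is connected, this also holds for $a=\cup$.

Let $(a,b)$ be critical, and let $z\in Z_a$ and $z'\in Z_b$ be edge sets of the model core. Put $p^\pm=[\pi_j(z),\pi_j(z')]^\pm$. By (2), $\langle z_\mu,z'_\nu\rangle$ equals $p^+$ for $\mu<\nu$ and $p^-$ for $\mu>\nu$. A sum of two copies of $z$ belongs to $Z_a(W',Y)$ and is mapped to 0 by $\pi$, and likewise for $z'$. Hence (F2) for $(W',Y)$ gives
$$0=\langle z_1+z_3,\;z'_2+z'_4\rangle=p^++p^-,\qquad 0=\langle z_1+z_2,\;z'_1+z'_3\rangle=\langle z_1,z'_1\rangle+p^- .$$

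The first equation says that $|\pi_j(z)\cap\pi_j(z')|$ is even. For $a=b\in[k]$, this shows that $M_a$ is a matching. For $(a,b)=(0,\cup)$, it shows that a pair in $M_0$ meets every two-element set of slots evenly, which excludes a third slot. So $I_j$ is an interface. The second equation is (F2) for the model core. Thus the model core fits $I_j$, and therefore so does every member $C$ of the family. Let $\pi_C$ be the slot assignment of such a fit.

*Reinsertion.* At the vertices of each member $C$, use the orders from its fit. At the vertices of $X\cup Y$, start from the ordering of $(W',Y)$. Replace the interval of each slot $\sigma$ of $I_j$ by the ports that the members of family $j$ assign to $\sigma$. List these ports member by member, using a fixed order of the members if $\sigma$ is positive and its reverse otherwise. Keep each member's own order. New ports with base in $Y$ inherit the slot of $I$ that contained the interval. This extends $\pi$ to a slot assignment of $(D,Y)$.

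Let $z\in Z_a(D,Y)$. Write $z=z_X+\sum_C z_C$, where $z_X$ consists of the edges with both ends in $X\cup Y$. By (F1), the sum $\xi_j$ of the vectors $\pi_C(z_C)$ over family $j$ lies in the space $U_a$ of $I_j$. Choose $\hat z^j\in Z_a$ in the first kept core of the family with $\pi_j(\hat z^j)=\xi_j$, and put $\hat z=z_X+\sum_j\hat z^j$. In every interval, $z$ and $\hat z$ have the same number of edges modulo 2. Thus $\hat z\in Z_a(W',Y)$ and $\pi(\hat z)=\pi(z)$, which proves (F1).

Now let $(a,b)$ be critical, and treat $z'\in Z_b(D,Y)$ in the same way. Apply (F2) for $C=C'$ and (2) for $C\ne C'$. Summing over the members of family $j$ gives
$$\sum_{C,C'}\langle z_C,z'_{C'}\rangle=\sum_{C,C'}[\pi_C(z_C),\pi_{C'}(z'_{C'})]=[\xi_j,\xi'_j]=\langle\hat z^j,\hat z'^j\rangle .$$
All other terms of $\langle z,z'\rangle$ depend only on $z_X$, $z'_X$, and the parities in the intervals. Therefore $\langle z,z'\rangle=\langle\hat z,\hat z'\rangle=[\pi(z),\pi(z')]$, which proves (F2). ∎

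#### 3.1.4 Bounding the Cores

Lemma 3 needs all families to be large compared with $X$. We absorb small families into $X$ until this is the case. The counting resembles the analysis of controlled bad sequences for Dickson's lemma [11].

**Lemma 4.** *There is an absolute constant $c$ with the following property. Let $1\le h\le d$, and let $(D,Y)$ be a piece such that $G^\cup[D]$ is connected, has treedepth at most $h$, and $|Y|\le d-h$. Then the piece has a core of size at most $s_h:=A_{c+2d}^{(3h)}(k+d)$.*

*Proof.* We use induction on $h$. For $h=1$, the set $D$ is a single vertex.

For $h>1$, take an elimination tree of $G^\cup[D]$. Give the root *rank* $h$, its children rank $h-1$, and so on. For a non-root vertex $u$ of rank $r$, let $C_u$ be its subtree, and let $Y_u$ consist of $Y$ and the proper ancestors of $u$. Then $|Y_u|\le d-r$. By induction, $(C_u,Y_u)$ has a core of size at most $s:=s_{h-1}$.

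Fix these cores, and put two siblings into the same *family* if their cores form isomorphic pieces. The children of a vertex form at most $\tau$ families, where $\tau\ge1$ is elementary in $s$; note that $s\ge k+d$.

Initially, let $X$ contain only the root. A family is *open* if its parent is in $X$ and its members are not. Put $x=\tau|X|+s+\beta(k,d)$, so that $x$ bounds the number of open families. As long as some open family has fewer than $R(x)$ members, add these members to $X$ and update $x$. One such step increases $x$ to at most $x+xR(x)$. This is at most $A_c(x)$ if $c$ is large enough.

We claim that a run of steps on families of rank at most $r$, followed by at most one arbitrary step, increases $x$ to at most $A_{c+2r}(x)$. This is clear for $r=0$. For $r\ge1$, the run opens no new family of rank $r$, so it contains at most $x$ steps of rank $r$. Cutting after each of them leaves at most $x+1$ parts to which the claim for $r-1$ applies. The claim now follows from (1).

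The initial value of $x$ is elementary in $s$. For $c$ large enough, the final value is therefore at most $A_{c+2d}(A_c(s))$. At that point, the subtrees of the members of the open families are the components of $G^\cup[D\setminus X]$, and they satisfy the hypotheses of Lemma 3. Let $W$ be the set defined there.

Obtain $D^\circ$ by joining each vertex of $W$ to the root by a path in $G^\cup[D]$. Then $|D^\circ|\le2^d|W|$ is elementary in $x$, so $|D^\circ|\le A_c(x)\le s_h$ for $c$ large enough. All requirements on $c$ are independent of $k$, $d$, and $h$.

If $(D^\circ,Y)$ fits an interface, then so does $(W,Y)$. By Lemma 2 it has a fit with at most $x$ slots, and by Lemma 3 the piece $(D,Y)$ fits as well. Thus $D^\circ$ is a core. ∎

**Theorem 5.** *Every no-instance of SEFE with $k$ input graphs and $\operatorname{td}(G^\cup)=d$ has a subinstance with at most $A_{O(d)}(k)$ vertices that is a no-instance. SEFE can be solved in time $A_{O(d)}(k)\cdot n$. In particular, it is FPT in $k$ plus the treedepth of the union graph.*

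*Proof.* In a no-instance, some component $D$ of $G^\cup$ induces a no-instance. Lemma 4 gives a core of $(D,\emptyset)$ with at most $s_d$ vertices. This core does not fit the empty interface, so it induces a no-instance. By (1),
$$s_d\le A_{c+2d+2}(k+3d)\le A_{c+5d+2}(k).$$

For the algorithm, compute $d$ and an elimination forest in time $2^{O(d^2)}n$ [18]. List all no-instances with at most $s_d$ vertices by brute force, using Lemma 1. Containing one of them is a first-order property of the edge-labeled graph $G^\cup$, whose treewidth is less than $d$. By Courcelle's theorem [4], this property can be tested in time $q(s_d)\cdot n$ for one fixed primitive recursive function $q$, which also accounts for the listing. By (1), applying $q$ raises the level in the hierarchy only by an additive constant. ∎

### 3.2 Lower Bound

We first translate a convenient ordering problem into SEFE. We then construct a *ruler*, a system of small treedepth in which one point is forced to lie at most $L$ unit steps from the origin. The ruler computes only upper bounds on positions, much like the weak computations of the Ackermann function used for lossy counter machines [20].

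#### 3.2.1 Rule Systems

A *rule system* consists of a finite set $P$ of *points* and a list of rules of two kinds.

- A *monotone rule* is a set of pairs of points, with distinct first entries and distinct second entries. It requires $u<u'\iff v<v'$ for any two of its pairs $(u,v)$ and $(u',v')$.
- A *separation rule* is a collection of disjoint subsets of $P$, called *groups*. For any two groups, it requires that one lies entirely before the other.

A *solution* is a linear order of $P$ that satisfies all rules. The reverse of a solution is again a solution.

We translate a system with $r$ rules into an instance with three input graphs. As in [1], two of them copy an order from star to star. The shared graph contains $4r$ stars. Star $t$ has center $c_t$ and a leaf $p^t$ for each $p\in P\cup\{*\}$. For $t<4r$, add the edges $p^tp^{t+1}$, which are 1-exclusive for odd $t$ and 2-exclusive for even $t$. The $i$-th rule is represented by 3-exclusive edges, where $t=4i-3$.

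- For a monotone rule, add $*^t*^{t+3}$, and add $u^tv^{t+3}$ for each of its pairs $(u,v)$.
- For a separation rule, create a new *group vertex* $h_Q$ for each group $Q$. Join it to $*^t$ and to $u^t$ for all $u\in Q$.

**Lemma 6.** *The rule system has a solution if and only if this instance has a simultaneous drawing.*

*Proof.* The shared graph is a forest of stars, so the input graphs only have to agree on the rotations at the centers. Read the rotation of $c_t$ starting at $*^t$, clockwise for odd $t$ and counterclockwise for even $t$. This gives a linear order of $P$.

A bundle of parallel paths is embedded in a planar way exactly if the rotations at its poles are mirror images. Hence $G_1$ and $G_2$ have planar embeddings with the given rotations exactly if all $4r$ orders coincide. For the same reason, the component of $G_3$ for a monotone rule can be embedded exactly if the rule holds.

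If a separation rule fails, there are points $u<v<u'$ with $u,u'$ in one group $Q$ and $v$ in another group $Q'$. The cycles $(c_t,u^t,h_Q,u'^t)$ and $(c_t,v^t,h_{Q'},*^t)$ then meet only in $c_t$ and cross there, which is impossible. If the rule holds, the groups can be drawn side by side between $c_t$ and $*^t$. ∎

#### 3.2.2 Building a Ruler

Let $L\ge2$ and $j=\alpha(L)$. For $\ell\in[j]$, let $n_\ell\ge1$ be the number of integers $m\ge0$ with $A_\ell(m)\le L$. Put $N_j=2$, and $N_{\ell-1}=A_\ell(n_\ell-1)$ for $2\le\ell\le j$. Then
$$n_\ell\le N_\ell\le L .$$
Indeed, $A_j(2)>L$ and $A_{\ell-1}(N_{\ell-1})=A_\ell(n_\ell)>L$.

The ruler has four points $o_0,\dots,o_3$ and $j$ *rows*. Row $\ell$ consists of the *cells* $c=(\ell,m)$ with $0\le m<N_\ell$.

- Every cell has points $x_c$ and $x'_c$.
- If $m<n_\ell$, the cell is *active* and also has a point $y_c$.
- If $m<n_\ell-1$, it has two further points $x''_c$ and $w_c$.

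We write $\omega$ for the point $y_{1,n_1-1}$. The rules are as follows; a pair is included whenever both of its points exist.

**(R1)** The point $o_0$ is separated from the group of all other points. After reversing a solution if necessary, we may thus assume that $o_0$ comes first. A requirement that a set $S$ precedes a set $T$ can then be written as the separation rule with groups $S\cup\{o_0\}$ and $T$. We call this a *precedence rule*.

**(R2)** The monotone rule $\Phi_0$ contains the pairs $(o_i,o_{i+1})$, the pairs $(x_c,x'_c)$ and $(x'_c,x''_c)$ for all cells, and $(y_c,w_c)$ for the cells of row 1.

**(R3)** For $\ell\in[j]$, the monotone rule $\Phi_\ell$ contains $(x_c,y_c)$ and $(x''_c,w_c)$ for the cells of row $\ell$, and $(y_c,w_c)$ for the cells of row $\ell+1$.

**(R4)** For each row, a separation rule has the groups $\{x_c,x'_c\}$ for the cells of that row.

**(R5)** For $\ell\ge2$ and $m<n_\ell-1$, the *children* of $(\ell,m)$ are the cells $(\ell-1,i)$ with $A_\ell(m)\le i<A_\ell(m+1)$. Other cells have no children. For each $\ell\ge2$ there is a separation rule with the *initial group* $\{o_0,x'_{\ell-1,0},x'_{\ell-1,1}\}$ and, for each active cell $c$ of row $\ell$, the group
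$$Q_c=\{y_c\}\cup\{x'_b: b\text{ is a child of }c\}.$$

**(R6)** In each row $\ell$, two precedence rules place $x_{\ell,n_\ell-1}$ after the $x$-points of the other active cells and before those of the inactive cells. One more precedence rule places $x'_{j,0}$, $x'_{j,1}$, and all points $y_{\ell,0}$ before $o_3$.

There are $O(j)$ rules, and the ruler can be constructed in time polynomial in $L$. Intuitively, $\Phi_0$ adds 1 and $\Phi_\ell$ computes $A_\ell$.

Later we add *extra rows*. Their cells have only the points $x_c,x'_c$. Their pairs $(x_c,x'_c)$ belong to $\Phi_0$, each extra row has its own rule (R4), and a precedence rule places all its points $x'_c$ before $\omega$. All added points are included in (R1).

**Lemma 7.** *The ruler, together with any number of extra rows of $L$ cells each, has a solution.*

*Proof.* Put $\eta=1/(10L)$ and $\lambda(t)=t+\frac12-t\eta$. Place $o_i$ at the real number $i$. For the cell $c$ with index $m$ in any row, set
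$$x_c=m+(m+1)\eta,\qquad x'_c=x_c+1,\qquad x''_c=x_c+2 .$$
For $c=(\ell,m)$, also set
$$y_c=\lambda(A_\ell(m)),\qquad w_c=\lambda(A_\ell(m+1))+\eta/\ell .$$
Coincidences occur only between different rows. Remove them by shifting the rows by different tiny amounts.

Every pair in $\Phi_0$ has difference exactly 1; for row 1 this uses $\lambda(t+1)+\eta=\lambda(t)+1$. Hence (R2) holds.

For $\ell\ge1$, the pairs of $\Phi_\ell$ fall into batches indexed by $m<n_\ell$. Batch $m$ consists of those of the following pairs that exist:
$$(x_{\ell,m},\,y_{\ell,m}),\qquad (y_{\ell+1,i},\,w_{\ell+1,i})\ \text{ with }A_{\ell+1}(i)=m,\qquad (x''_{\ell,m-1},\,w_{\ell,m-1}).$$
Their first entries are $m+(m+1)\eta$, $\lambda(m)$, and $m+1+m\eta$. Their second entries are $\lambda(A_\ell(m))$ plus $0$, $\eta/(\ell+1)$, and $\eta/\ell$, respectively. Both entries increase within a batch and from one batch to the next. Hence (R3) holds.

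For (R5), apart from the tiny shifts, the initial group lies in $[0,2.1]$, and the group $Q_{\ell,m}$ lies in $[A_\ell(m)+0.4,\;A_\ell(m+1)+0.1]$. Rules (R1), (R4), and (R6) are immediate. Finally, $\omega=\lambda(L)$ lies after all points of the extra rows. ∎

Now consider an arbitrary solution with $o_0$ first, and place its points on the real line. Extend $\Phi_0$ to an increasing bijection $\varphi$ of $\mathbb R$. Since $\varphi(o_0)=o_1>o_0$, we can define the *position* of a point $u$ as
$$\lfloor u\rfloor=\sup\{i\ge0:\varphi^{(i)}(o_0)\le u\}\in\mathbb N\cup\{\infty\}.$$
Positions are nondecreasing along the line, and $\lfloor v\rfloor=\lfloor u\rfloor+1$ for $(u,v)\in\Phi_0$. Points before $o_3$ have position at most 2.

List the cells of a row from left to right as $p_0,p_1,\dots$. The row is *tight up to $N$* if $\lfloor x_{p_i}\rfloor=i$ for all $i<N$. By (R4), the positions of the points $x_{p_i}$ increase strictly as long as they are finite. This gives the following packing property.

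**(P)** If at least $N$ cells of a row satisfy $\lfloor x'_c\rfloor\le N$, then the row is tight up to $N$.

**Lemma 8.** *In every solution, $\lfloor\omega\rfloor\le L$.*

*Proof.* By (R6), the active cells of row $\ell$ are $p_0,\dots,p_{n_\ell-1}$, and the last of them is $(\ell,n_\ell-1)$. By (R3), their $y$-points appear in the same order.

We claim the following for $\ell\in[j]$ and $1\le m\le n_\ell$. If row $\ell$ is tight up to $m$, then, with $p=p_{m-1}$ and $N=A_\ell(m-1)$:

- **(a)** $\lfloor y_p\rfloor\le N$.
- **(b)** If $\ell\ge2$, then row $\ell-1$ is tight up to $N$.
- **(c)** If $m<n_\ell$, then every $(u,v)\in\Phi_\ell$ with $\lfloor u\rfloor\le m$ satisfies $\lfloor v\rfloor\le A_\ell(m)$.

We use induction on $(\ell,m)$ in lexicographic order.

(a) For $m=1$, we have $y_p\le y_{\ell,0}<o_3$, so $\lfloor y_p\rfloor\le2=N$. For $m>1$, apply (c) for $(\ell,m-1)$ to the pair $(x_p,y_p)$.

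(b) By (R5), the initial group and the groups of $p_0,\dots,p_{m-2}$ lie before $y_p$. None of these cells is the last active one. Any other active cell $(\ell,i)$ has
$$A_\ell(i+1)-A_\ell(i)=A_{\ell-1}(A_\ell(i))-A_\ell(i)$$
children. This number is nondecreasing in $i$, since $A_{\ell-1}$ is a strictly increasing integer function. So any $m-1$ of these cells have at least $A_\ell(m-1)-A_\ell(0)=N-2$ children in total. Together with the initial group, at least $N$ cells of row $\ell-1$ have their point $x'$ before $y_p$. Now apply (a) and (P).

(c) As $m<n_\ell$, the points $x''_p$ and $w_p$ exist, and $(y_p,w_p)\in\Phi_{\ell-1}$. If $\ell=1$, then (a) gives $\lfloor w_p\rfloor\le N+1=A_1(m)$. If $\ell\ge2$, then $A_{\ell-1}(N)=A_\ell(m)\le L$, so $N<n_{\ell-1}$. By (b), we may apply (c) for $(\ell-1,N)$ to the pair $(y_p,w_p)$, and again $\lfloor w_p\rfloor\le A_\ell(m)$. Finally, $\lfloor x''_p\rfloor=m+1$, so $\lfloor u\rfloor\le m$ implies $u<x''_p$, and hence $v<w_p$. This proves the claim.

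By (R6) and (P), row $j$ is tight up to $2\ge n_j$. If row $\ell\ge2$ is tight up to $n_\ell$, then (b) shows that row $\ell-1$ is tight up to $N_{\ell-1}\ge n_{\ell-1}$. Hence row 1 is tight up to $n_1$, and (a) gives $\lfloor\omega\rfloor\le A_1(n_1-1)=L$. ∎

#### 3.2.3 The Reduction

**Theorem 9.** *For every fixed $k\ge3$, SEFE is NP-complete, even if the shared graph is a forest of stars and the union graph has treedepth $O(\alpha(n))$.*

*Consequently, there is an $\varepsilon>0$ such that, unless P = NP, SEFE with three input graphs and $\operatorname{td}(G^\cup)=d$ cannot be solved in time $\operatorname{Ack}(\lfloor\varepsilon d\rfloor)\cdot n^{O(1)}$. In particular, it then cannot be solved in time $f(d)\cdot n^{O(1)}$ for any primitive recursive $f$.*

*Proof.* Membership in NP follows from Lemma 1, since it suffices to check bases of the cycle spaces. It is enough to prove hardness for $k=3$, because further input graphs can be taken equal to $G$.

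We reduce from 3-Partition. Given integers $a_1,\dots,a_{3t}$ with sum $tB$ and $B/4<a_i<B/2$, the task is to partition them into $t$ sets of sum $B$. This problem is NP-complete even for unary input [15].

*Construction.* Take the ruler for $L=tB$ with two extra rows of $L$ cells each. Divide the first extra row into *items* of $a_1,\dots,a_{3t}$ cells, and the second into $t$ *bins* of $B$ cells. Let $I_i$ be the set of all points of item $i$, and let $J_s$ be the set of all points of bin $s$. Add two *markers* $b_s,b'_s$ for each $s\in[t]$, and three separation rules with the following groups:

1. all sets $J_s\cup\{b_s\}$ and all singletons $\{b'_s\}$;
2. all sets $J_s\cup\{b'_s\}$ and all singletons $\{b_s\}$;
3. all sets $I_i$ and all singletons $\{b_s\}$ and $\{b'_s\}$.

*Correctness.* Suppose that the system has a solution. By Lemma 8 and (P), both extra rows are tight up to $L$. The first two rules force the bins to occupy consecutive runs of cells, with the two markers of each bin on opposite sides of it. They also force the right marker of a bin to precede the next bin.

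For $r<t$, the right marker of the $r$-th bin from the left thus lies between two points of position $rB$, and so it has position $rB$. By the third rule, it does not split any item or any cell of an item. Cells before it satisfy $\lfloor x'_c\rfloor\le rB$, and cells after it satisfy $\lfloor x_c\rfloor\ge rB$. So exactly $rB$ item cells precede it, and the markers define a valid partition.

Conversely, given a valid partition, use the coordinates from Lemma 7. List the bins in order, and list the items set by set. Place $b'_r$ at $rB+(rB+\frac13)\eta$ and $b_{r+1}$ at $rB+(rB+\frac23)\eta$, whenever these markers exist. They lie in the gap after the first $rB$ cells of each extra row, so all rules hold.

*Treedepth.* Apply Lemma 6. There are $q=O(j)$ stars, where $j=\alpha(L)$. Delete from $G^\cup$ the centers, all copies of $*,o_0,\dots,o_3$, and the group vertices of (R1), of the precedence rules, and of the initial groups. These are $O(j)$ vertices.

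The *body* of a cell consists of the copies of its points and its group vertex from (R4). It has at most $5q+1$ vertices. An edge from a monotone rule that is still present lies within one body.

Among the cells of the ruler, different bodies are now connected only through the vertices $h_{Q_c}$. Deleting $h_{Q_c}$ separates the body of $c$ from its children, and separates the children, with their descendants, from each other. By induction on the row, these components have treedepth at most $j+5q+1$. The component of an item or a bin falls into parts of size $O(q)$ once we delete the one or two vertices of the groups containing $I_i$ or $J_s$. Hence $\operatorname{td}(G^\cup)=O(j)$. As $n\ge L$, this is $O(\alpha(n))$.

*Running times.* Our instances satisfy $d\le C\alpha(n)$ for some constant $C$. For $\varepsilon=1/(2C)$ we get $\operatorname{Ack}(\lfloor\varepsilon d\rfloor)\le\operatorname{Ack}(\alpha(n)-1)\le n$. An algorithm with the stated running time would therefore solve 3-Partition in polynomial time. Every primitive recursive $f$ satisfies $f(d)\le\operatorname{Ack}(\lfloor\varepsilon d\rfloor)$ for all large $d$, which gives the last statement. ∎

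The ruler also shows, without any complexity assumption, that the size bound in Theorem 5 is tight.

**Corollary 10.** *Among instances with $k=3$ and $\operatorname{td}(G^\cup)\le d$, the largest number of vertices of a minimal no-instance is $\operatorname{Ack}(\Theta(d))$.*

*Proof.* The upper bound follows from Theorem 5 and (1). For the lower bound, take the ruler for $L=\operatorname{Ack}(j)-1$ with one extra row of $L+1$ cells. As above, its translation has treedepth $O(j)$. It is a no-instance, since the last cell of the extra row has $\lfloor x'_c\rfloor\ge L+1$, contrary to Lemma 8. By Lemma 7, deleting the body of any cell of this row leaves a yes-instance. So every subinstance that is a no-instance meets all $\operatorname{Ack}(j)$ of these bodies. ∎

## 4 Maximum Degree of the Shared Graph

We now show that the hardness result of [12] for maximum degree 4 needs only three input graphs. We keep their use of two exclusive edges to synchronize the order of two leaves of one small star with that of another. In place of a new input graph for each such connection, we route all connections through three stacks. This is related to the fact that every graph has a subdivision with a three-page book embedding; see [10].

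**Theorem 11.** *For every fixed $k\ge3$, SEFE is NP-complete, even if the shared graph is a tree and the union graph has maximum degree 4.*

*Proof.* Again it suffices to consider $k=3$. We reduce from Monotone Not-All-Equal 3-SAT, which is NP-complete [17]. Each clause consists of three distinct variables and requires that they do not all have the same value. We may assume that every variable occurs in a clause.

*A stack program.* We operate on three stacks of tokens, each token labeled by a variable. There are four operations.

- *Create* pushes a token.
- *Move* pops a token and pushes one with the same label onto another stack.
- *Copy* pops a token and pushes one with the same label onto each of the other two stacks.
- *Test* pops one token from each stack.

For each variable, perform one create operation, and then copy until there is one token for each occurrence. For each clause, bring tokens of its three variables to the tops of the three stacks, and perform a test.

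Polynomially many moves suffice for this. First gather all tokens on stack 1. To lift a token to the top, move those above it to stack 2, move the token to stack 3, return the others, and return the token. Lift the three required tokens in turn, and move two of them to stacks 2 and 3. At the end of the program, all stacks are empty.

*The instance.* The shared graph contains a path $u_1,\dots,u_N$ with one vertex for each operation, in chronological order. Each $u_t$ is adjacent to the center $v_t$ of a star. For a test, this star has three leaves $a,b,c$, and its *terminals* for stacks 1, 2, 3 are the ordered pairs $(a,b)$, $(b,c)$, $(c,a)$. For any other operation, the star has two leaves $a,b$, and $(a,b)$ is its terminal for all stacks.

Suppose that one operation pushes a token onto stack $i$ and another pops it. If their terminals for stack $i$ are $(a,b)$ and $(a',b')$, add the $i$-exclusive edges $ab'$ and $ba'$. We call these two edges a *link*.

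No two stars share two links, because a copy pushes equal labels and a test pops distinct ones. Each operation accesses each stack at most once. Every leaf therefore has one shared edge and at most three exclusive edges. Thus $G$ is a tree and $G^\cup$ has maximum degree 4.

*Correctness.* An embedding of $G$ induces a cyclic order of its leaves, in which the leaves of each star are consecutive. It extends to $G_i$ exactly if no two $i$-exclusive edges have alternating endpoints in this order.

Call a terminal $(a,b)$ at $v_t$ *true* if $a$ precedes $b$ clockwise around $v_t$, starting from $u_t$. The two edges of a link do not alternate exactly if its two terminals have the same truth value. The six orders of the leaves of a test realize exactly the six triples of truth values that are not all equal.

In a simultaneous drawing, all terminals belonging to one variable are connected by links and hence have the same value. By the preceding observation, these values satisfy every clause.

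Conversely, given a satisfying assignment, draw the path horizontally with all stars above it. Order the leaves of each star according to the assignment. The two edges of a link then do not alternate. Two links of the same stack use four distinct stars, and their time intervals are nested or disjoint. So their edges do not alternate either, and we obtain a simultaneous drawing. ∎

Together with the algorithms for $k=2$ [13] and for shared graphs of maximum degree 3 [2], this gives a dichotomy.

**Corollary 12.** *Fix $k$ and $\Delta$. SEFE with $k$ input graphs and maximum degree at most $\Delta$ is polynomial-time solvable if $k\le2$ or $\Delta\le3$, and NP-complete otherwise. This holds whether the degree bound is imposed on the shared graph, on the input graphs, or on the union graph.*

In particular, all parameter combinations that [12] left open for fixed $k\ge3$ are para-NP-hard.

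## 5 Conclusion

For three input graphs, SEFE can be solved in time $\operatorname{Ack}(O(d))\cdot n$ on union graphs of treedepth $d$. Unless P = NP, the argument of the Ackermann function cannot be made sublinear in $d$. The parameter $k+d$ also cannot be relaxed in either of the natural directions, since dropping $k$ [5] or passing to pathwidth [6] leads to para-NP-hardness.

Our bounds match only up to the constant factor in the level of the hierarchy. They do not determine the dependence on $k$ for a small fixed treedepth. For which $d$ does this dependence stop being elementary? Furthermore, Lemma 1 relies on the sunflower condition. Does an Ackermannian bound on minimal no-instances still hold when different pairs of input graphs may share different subgraphs?
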